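# Maximal arithmetic progressions in random sets, by planting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benjamini, Yadin and Zeitouni found the limit law of the longest arithmetic progression in a random subset of $\{1,\dots,N\}$, and of the longest progression modulo $N$. The known proofs use the Chen–Stein method. We derive both laws from one inequality, proved by a union bound and a short induction, with no outside results. The same inequality reduces their theorem on almost sure behaviour to the birthday paradox.

## 1. Introduction

Let $\xi_1,\xi_2,\dots$ be independent fair bits. Following [1], let $U=U^{(N)}$ be the largest $k$ such that
$$(\xi_s,\xi_{s+p},\dots,\xi_{s+kp})=(0,1,\dots,1)$$
for some $s,p\ge1$ with $s+kp\le N$. Define $W=W^{(N)}$ in the same way, but with any $s,p\in\{1,\dots,N\}$ and with indices reduced modulo $N$ into $\{1,\dots,N\}$. An empty maximum is $0$. Write $L=\log_2N$, so that the quantity $C\log N$ of [1] is $2L$.

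**Theorem 1** (Benjamini, Yadin and Zeitouni [1, 2]). *Let $(x_N)$ and $(y_N)$ be sequences, bounded below, such that $2L+x_N$ and $2L-\log_2(4L)+y_N$ are integers. Then, as $N\to\infty$,*
$$\exp\big(2^{-(x_N+3)}\big)\,\mathbb P\big[W\le 2L+x_N\big]\to1,\tag{1}$$
$$\exp\big(2^{-(y_N+2)}\big)\,\mathbb P\big[U\le 2L-\log_2(4L)+y_N\big]\to1.\tag{2}$$
*Both $W/L$ and $U/L$ converge to $2$ in probability.*

**The constant in (2).** The revised arXiv text of [1] prints $2^{-(y_N+3)}$ in (2). This is a misprint, and it makes the statement false for bounded $y_N$. The factor $1/2$ introduced in the erratum [2] comes from reversing cyclic progressions, so it affects only $W$. The constant above is derived in Section 3 and agrees with [5, Theorem 6.1].

### Previous proofs

The proof in [1] truncates the progression lengths, builds a dependency graph, and describes intersections of progressions through least common multiples. It then bounds the two error sums in the Poisson approximation theorem of Arratia, Goldstein and Gordon [3]. Chen and Röllin [5, §6.1] sketch this proof for $U$, quoting both that theorem and the intersection estimates of [1].

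Zhao and Zhang [7] have the sharpest results I know of, including biased bits and rates of convergence. They also use [3], with separate dependency graphs and separate estimates for $U$ and $W$.

### What is new

Sections 2 and 3 give a complete proof of Theorem 1. We show that writing one progression into the random word is unlikely to create or destroy any other. A linear recursion then shows that *every* family of progressions is avoided with nearly the same probability as if its members were independent. The laws of $U$ and $W$ follow by counting two families.

This removes the Poisson approximation theorem, the dependency graph and its two error sums, the truncation, and the separate analyses of $U$ and $W$. All moduli, prime or composite, are treated together.

Section 4 is not needed for Theorem 1. It reproves the other result of [1], on almost sure behaviour. A new interleaving construction replaces the variance computation across different moduli and the three counting propositions behind it.

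**Credit.** Planting is the standard size-bias coupling [4]. Adding events one at a time is familiar from the Lovász local lemma, and our recursion is a simple case of one used by Isaev, Rodionov, Zhang and Zhukovskii [6]. In Lemma 3, the incompatibility of shifted progressions is from [1]. The arithmetic in Case 2 is adapted from [7, Lemma 4.3]. Everything we use is proved below.

## 2. One inequality

Fix $N,k\ge2$, put $\ell=k+1$ and $\rho=2^{-\ell}$, and identify $\{1,\dots,N\}$ with $\mathbb Z_N$.

A *pattern* is a pair $(s,p)$ with $s\in\mathbb Z_N$ and $1\le p\le N/2$. Its *terms* are $s,s+p,\dots,s+kp\in\mathbb Z_N$. It *occurs* in a word if the word reads $0,1,\dots,1$ along these terms. A pattern with distinct terms occurs in $\xi$ with probability $\rho$. Any other pattern revisits $s$, and so never occurs.

**Proposition 2.** *For any set $F$ of patterns, let $Q(F)$ be the probability that no member of $F$ occurs in $\xi$. Then*
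$$\big|Q(F)-(1-\rho)^{|F|}\big|\le\varepsilon(N,k):=\ell^4N2^{-k}+\ell^52^{-k/2}.$$

Call $(s,p)$ *regular* if $jp\ne0$ in $\mathbb Z_N$ for $1\le j\le\ell^2$. For $j\ge1$, an equation $jz=c$ has at most $j$ solutions $z\in\mathbb Z_N$. Hence at most $\ell^4N$ patterns are irregular.

A regular pattern $a$ has distinct terms. Let $\xi^a$ be the word obtained from $\xi$ by overwriting the bits at these terms with $0,1,\dots,1$. Since the bits are independent, $\xi^a$ has the law of $\xi$ conditioned on the occurrence of $a$. Say that a pattern *flips* if it occurs in exactly one of $\xi$ and $\xi^a$.

**Lemma 3.** *If $a$ is regular, the probability that some pattern $b\neq a$ flips is at most*
$$\delta:=\ell^2N\rho+\ell^52^{-k/2}.$$

*Proof.* Let $a=(s,p)$. A pattern $b=(t,q)\neq a$ can flip only if it has distinct terms, it shares a term with $a$, and $\xi$ has the bits that $b$ requires outside $a$. We take a union bound over such $b$.

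*Case 1: there is only one shared term, or $q=p$.* At most $\ell^2N/2$ patterns meet $a$ at all, because $q$ and a relation $t+jq=s+ip$ with $0\le i,j\le k$ determine $t$.

Each $b$ in this case flips with probability at most $2^{-k}=2\rho$. Indeed, if only one term is shared, then $b$ has $k$ terms outside $a$. If $q=p$, then the first term of one pattern is a later term of the other, so they require different bits there. Thus $b$ does not occur in $\xi^a$, and it flips only if it occurs in $\xi$.

*Case 2: there are at least two shared terms, and $q\ne p$.* There are at most $\ell^4$ ways to choose indices $0\le j<j'\le k$ and terms $z,z'$ of $a$. The equations $t+jq=z$ and $t+j'q=z'$ give $(j'-j)q=z'-z$, so they have at most $k$ solutions $(t,q)$. Hence this case contains at most $\ell^5$ patterns.

Each has at least $k/2$ terms outside $a$, and so flips with probability at most $2^{-k/2}$. For otherwise more than $k/2+1$ terms are shared. These include two consecutive terms of $a$ and two consecutive terms of $b$. So $p=uq$ and $q=vp$ in $\mathbb Z_N$, for integers $u,v$ with $|u|,|v|\le k$. Then $(uv-1)p=0$ and $|uv-1|\le\ell^2$, so regularity forces $uv=1$. Thus $q=\pm p$ in $\mathbb Z_N$. Since $1\le p,q\le N/2$, we get $q=p$, a contradiction. ∎

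*Proof of Proposition 2.* Put $\Delta(F)=Q(F)-(1-\rho)^{|F|}$, so that $\Delta(\emptyset)=0$. If $a\notin F$ is regular, then
$$Q(F\cup\{a\})=Q(F)-\rho\,\mathbb P[\text{no member of $F$ occurs in }\xi^a].$$
By Lemma 3, the last probability is within $\delta$ of $Q(F)$. Therefore
$$|\Delta(F\cup\{a\})|\le(1-\rho)\,|\Delta(F)|+\rho\,\delta .$$
By induction, $|\Delta(F)|\le\delta$ for every set $F$ of regular patterns.

Adding an irregular pattern decreases each of $Q(F)$ and $(1-\rho)^{|F|}$ by an amount in $[0,\rho]$, so it changes $\Delta$ by at most $\rho$. Hence $|\Delta(F)|\le\delta+\ell^4N\rho\le\varepsilon(N,k)$ for every $F$. ∎

## 3. Proof of Theorem 1

We have $W\ge k$ exactly when one of the $N\lfloor N/2\rfloor$ patterns occurs. To see that larger differences add nothing, suppose $\xi$ reads $0,1,\dots,1$ along a difference $p>N/2$. Continue to the next zero, which exists because the progression returns to its start. Reading backwards from that zero gives an occurrence with difference $N-p$.

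We have $U\ge k$ exactly when a pattern with $s+kp\le N$ occurs. The number of these patterns is $\sum_{p\ge1}\max(N-kp,0)$. By comparison with an integral, this is within $N$ of $N^2/(2k)$.

Apply Proposition 2 to these two families. Replacing $(1-\rho)^m$ by $e^{-m\rho}$ costs at most $me^{-(m-1)\rho}\rho^2/2\le\rho$. Changing $m$ by at most $N$ costs at most a further $N\rho$. So, for all $N,k\ge2$,
$$\Big|\mathbb P[W<k]-\exp\Big(-\frac{N^2}{2^{k+2}}\Big)\Big|\le2\varepsilon(N,k),\qquad
\Big|\mathbb P[U<k]-\exp\Big(-\frac{N^2}{k\,2^{k+2}}\Big)\Big|\le2\varepsilon(N,k).\tag{3}$$
Uniformly over all $k\ge\frac32L$, we have $N\le2^{2k/3}$ and hence
$$\varepsilon(N,k)\le2\ell^52^{-k/3}=O(2^{-k/4})=O(N^{-1/3}).$$
For large $N$, this range contains every value of $k$ used in the rest of the proof.

For (1), take $k=2L+x_N+1$. Then $N^2/2^{k+2}=2^{-(x_N+3)}$. Multiplying the first bound in (3) by the bounded factor $\exp(2^{-(x_N+3)})$ gives (1).

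For (2), take $k=2L-\log_2(4L)+y_N+1$. Then
$$\frac{N^2}{k\,2^{k+2}}=\frac{2L}{k}\,2^{-(y_N+2)}=2^{-(y_N+2)}+o(1),$$
because the error is at most $2^{-y_N}\big(|y_N|+1+\log_2(4L)\big)/L$ and $y_N$ is bounded below. Now (2) follows in the same way.

Finally, fix $0<\eta<1/3$. Taking $k=\lceil(2\pm\eta)L\rceil$ in (3) gives
$$\mathbb P\big[|W/L-2|>\eta\big]+\mathbb P\big[|U/L-2|>\eta\big]=O(N^{-\eta}).\tag{4}$$
This proves convergence in probability and completes the proof of Theorem 1. ∎

## 4. Supplement: almost sure behaviour

The convergence of $U^{(N)}/L$ and the lower bound on the limsup below form Proposition 2 of [1]. The matching upper bound is in [7].

**Theorem 4.** *Almost surely,*
$$\lim_{N\to\infty}\frac{U^{(N)}}{L}=\liminf_{N\to\infty}\frac{W^{(N)}}{L}=2,\qquad\limsup_{N\to\infty}\frac{W^{(N)}}{L}=3.$$

*Proof.* By (4) and the Borel–Cantelli lemma, both ratios tend to $2$ almost surely along $N=2^j$. Since $U^{(N)}$ is nondecreasing and $W^{(N)}\ge U^{(N)}$, the first two assertions follow. For $\eta>0$, a union bound gives $\mathbb P[W\ge(3+\eta)L]\le N^{-1-\eta}$. This is summable, so the limsup is at most $3$.

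For the lower bound, we find two ordinary progressions with the same difference, and then choose a modulus that joins them into one. Fix $1<\beta<3/2$. For large $n$, put
$$k=\lceil\beta\log_2n\rceil,\qquad g=\big\lfloor\sqrt{n/(2k)}\big\rfloor .$$
Let $D$ be the set of integers $d\in[1,2g^2]$ such that $(\xi_s,\xi_{s+d},\dots,\xi_{s+kd})=(0,1,\dots,1)$ for some $s\in[1,n]$. Define $D'$ likewise, with starting points in $[4n+1,5n]$. Since $kd\le n$, the sets $D$ and $D'$ are independent and identically distributed.

*A common difference.* Let $G\subseteq[1,2g^2]$ be a fixed set of $g$ integers. Proposition 2, with modulus $2n$ and $F=[1,n]\times G$, gives
$$\mathbb P[D\cap G=\emptyset]\le\gamma_n:=\exp(-ng2^{-k-1})+\varepsilon(2n,k).$$
The first term tends to $0$ because $\beta<3/2$, and the second because $\beta>1$.

Split $[1,2g^2]$ into $2g$ sets of size $g$. If $|D|<g$, then $D$ misses more than $g$ of them. By Markov's inequality, this has probability at most $2\gamma_n$. Given $D$ with $|D|\ge g$, the set $D'$ misses $D$ with probability at most $\gamma_n$. Hence $\mathbb P[D\cap D'\ne\emptyset]\ge1-3\gamma_n\to1$. In particular, almost surely $D\cap D'\ne\emptyset$ for infinitely many $n$.

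*Interleaving.* Let $d\in D\cap D'$, with starting points $s\in[1,n]$ and $t\in[4n+1,5n]$. Put
$$p=t-s,\qquad N=2p-d .$$
Then $N-(t+kd)=t-2s-(k+1)d>0$. So both progressions lie in $[1,N]$, and $4n<N<10n$. Since $2p\equiv d\pmod N$, the progression modulo $N$ that starts at $t$ with difference $p$ runs through
$$t,\quad s+d,\quad t+d,\quad s+2d,\quad t+2d,\quad\dots,\quad s+kd,\quad t+kd .$$
Along it, $\xi$ reads a zero followed by $2k$ ones. Thus $W^{(N)}\ge2k\ge2\beta\log_2(N/10)$.

Almost surely this happens for arbitrarily large $N$, so the limsup is at least $2\beta$. Letting $\beta\uparrow3/2$ along a sequence finishes the proof. ∎
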